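\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fullconj}{Full Parity Conjecture}
\newtheorem*{ellconj}{$\ell$-Parity Conjecture}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
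\newcommand{\Brnr}{\Br_{\mathrm{nr}}}
\newcommand{\Hfl}{H_{\mathrm{fl}}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hh}{\mathrm{h}}

\begin{document}

\title{Parity conjectures for abelian varieties over finitely generated fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $\ell$, including $\ell=p$, the $\ell$-parity conjecture is shown to hold for abelian varieties over any infinite finitely generated field of characteristic $p$, and for all their twists by orthogonal Artin representations. The analogous statement is proved for pure symplectic $\ell$-adic sheaves and overconvergent $F$-isocrystals on smooth varieties of any dimension.
\end{abstract}

\section{Introduction}

Let $K$ be a finitely generated field of characteristic $p>0$ and of transcendence degree $d\geqslant 1$ over $\FF_p$, and let $A$ be an abelian variety over $K$. The group $A(K)$ is finitely generated by the theorem of Lang and N\'eron. Spreading $A$ out over a smooth variety $U$ with function field $K$, one forms an Euler product $L(A/U,s)$ over the closed points of $U$. Tate~\cite{tate65} conjectured that its order of vanishing at $s=d$ is the rank of $A(K)$. For $d=1$ this is the conjecture of Birch and Swinnerton-Dyer.

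We will allow twists. Let $L/K$ be a finite Galois extension with group $G$ and let $\tau$ be a self-dual representation of $G$ over $\bar\QQ$. We shrink $U$ so that $L/K$ is \'etale over it. Write $r(\tau)$ for the multiplicity of $\tau$ in $A(L)\otimes\bar\QQ$ and put
\begin{equation*}
 \ran(\tau)=\ord_{s=d}L(A/U,\tau,s)\qquad\text{and}\qquad w(A/K,\tau)=(-1)^{\ran(\tau)}.
\end{equation*}
These numbers are independent of $U$. If $K$ is a global field, then $w(A/K,\tau)$ is the usual root number.

\begin{fullconj}
 The equality $(-1)^{r(\tau)}=w(A/K,\tau)$ holds.
\end{fullconj}

As over global fields, one can replace rational points by a Selmer group. For each prime $\ell$ there is an exact sequence
\begin{equation}\label{sel_eq}
 0\to A(L)\otimes\QQ_\ell/\ZZ_\ell\to\Sel_{\ell^\infty}(A/L)\to\Sha(A/L)[\ell^\infty]\to 0,
\end{equation}
whose terms are defined in section~\ref{selmer_sec}; flat cohomology is needed for $\ell=p$. Fix an embedding of $\bar\QQ$ in $\bar\QQ_\ell$ and let $r_\ell(\tau)$ be the multiplicity of $\tau$ in the rational Tate module of $\Sel_{\ell^\infty}(A/L)$. For $d=1$, $L=K$ and $\tau=1$ this is the corank of the classical Selmer group.

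\begin{ellconj}
 The equality $(-1)^{r_\ell(\tau)}=w(A/K,\tau)$ holds.
\end{ellconj}

The known cases concern $d=1$. Trihan and Wuthrich~\cite{tw} treated elliptic curves with $\tau=1$ and $\ell=p>3$. Trihan and Yasuda~\cite{ty} extended this to all abelian varieties over global function fields and all $\ell$. They also gave versions for pure $\ell$-adic sheaves with a pairing and for zeta functions of smooth projective varieties. Another approach, over the constant quadratic extension, is due to \v{C}esnavi\v{c}ius~\cite{ces18}. For number fields we refer to~\cite{dd, nekovar}. There the finiteness of Tate--Shafarevich groups has recently been announced by OpenAI, see the introduction of~\cite{gehrunger}; we know of no such result in characteristic $p$.

Our main theorem has no restriction on $d$, $p$, $\ell$ or $A$. We call $\tau$ orthogonal if it preserves a non-degenerate symmetric bilinear form.

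\begin{thm}\label{main_thm}
 Let $A$ be an abelian variety over an infinite finitely generated field $K$ of characteristic $p$, let $\tau$ be an orthogonal Artin representation of $K$ and let $\ell$ be any prime. Then $\ran(\tau)-r_\ell(\tau)$ is an even non-negative integer. In particular the $\ell$-parity conjecture holds for $A$ and $\tau$.
\end{thm}

This goes beyond~\cite{ty} by allowing $d\geqslant 2$ and by allowing twists at $\ell=p$. The twisted statement is not a formal consequence of the untwisted one. For instance, the dihedral group of order $10$ has two conjugate representations $\tau$ and $\tau'$ of degree $2$, and the parity theorem for the corresponding abelian variety only says that $r_p(\tau)+r_p(\tau')$ is even.

\begin{cor}\label{main_cor}
 Let $\tau$ be orthogonal.
 \begin{enumerate}
  \item The parity of the multiplicity of $\tau$ in the rational $\ell$-adic Tate module of $\Sha(A/L)$ is independent of $\ell$. The full parity conjecture holds for $A$ and $\tau$ if and only if this multiplicity is even for one prime $\ell$.
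  \item If $\ran(\tau)\leqslant r(\tau)+2$, then $r_\ell(\tau)=\ran(\tau)$ for all primes $\ell$.
 \end{enumerate}
\end{cor}

Over a higher-dimensional base there are in general no N\'eron models, and smooth compactifications are not known to exist. We therefore work with the function field of the dual abelian variety. The local computations of section~\ref{local_sec} identify the rational Tate module of $\Sha(A/L)$ with the part of that of the unramified Brauer group of this field on which $[-1]$ acts by $-1$. So everything we need, the twist included, is cut out by a \emph{finite group}. An equivariant alteration, as in section~\ref{red_sec}, then moves the problem to the second cohomology group of one smooth projective variety. The analytic rank is found in the same group in section~\ref{an_sec}, and the hard Lefschetz theorem supplies the duality in section~\ref{duality_sec}, for all primes at once.

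The idea of deducing parity from the Jordan form of an orthogonal transformation is that of~\cite{ty}. The link between Tate--Shafarevich groups and Brauer groups goes back to Artin, Tate and Grothendieck~\cite{tate66, brauer3}. Over higher-dimensional bases it has been studied in~\cite{keller} and~\cite{ekq}, among others. We prove the version we need, since it has to be equivariant, include the $p$-part and avoid resolution of singularities.

The second result concerns arbitrary coefficients. By a coefficient object on $U$ we mean a lisse $\ell$-adic sheaf with $\ell\neq p$ or an overconvergent $F$-isocrystal, with coefficients in a finite extension $\Lambda$ of $\QQ_\ell$ or $\QQ_p$. Its Selmer group $H^1_f(K,V)$ is defined in section~\ref{coeff_sec}.

\begin{thm}\label{coeff_thm}
 Let $U$ be a smooth variety of dimension $d\geqslant 1$ over $\FF_p$ with function field $K$. Let $V$ be a coefficient object on $U$ which is pure of weight $-1$ and has a perfect alternating pairing $V\otimes V\to\Lambda(1)$. Then
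 \begin{equation*}
  \dim_\Lambda H^1_f(K,V)\equiv\ord_{s=d-1}L(U,V,s)\pmod 2.
 \end{equation*}
\end{thm}

For $\ell\neq p$ this applies to $H^{2i-1}(Y_{\bar K},\QQ_\ell(i))$ for every smooth projective variety $Y$ over $K$, and to the $\lambda$-adic Tate modules of abelian varieties with real multiplication.

We do not prove the full parity conjecture, and for symplectic $\tau$ we obtain the $\ell$-parity conjecture only at some primes. Section~\ref{limits_sec} describes what is missing.

\subsection{Notations}

A variety over $\FF_p$ is integral, but need not be geometrically connected. We write $\bar Z$ for $Z\otimes\bar\FF_p$ and $\phi$ for the geometric Frobenius. If $\phi$ acts on a vector space $W$, then $W^\phi$ is the space of fixed vectors and $W^{(1)}$ is the generalised eigenspace for the eigenvalue $1$. For representations of a finite group, $\langle\tau,W\rangle$ is the dimension of the space of equivariant maps from $\tau$ to $W$, after extension of scalars. Brauer groups are cohomological: $\Br(Z)=H^2(Z,\mathbb{G}_m)$.

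For an abelian group $M$ we put $V_\ell M=\Hom(\QQ_\ell/\ZZ_\ell,M)\otimes\QQ$. This functor is left exact, and it preserves short exact sequences whose first term is divisible. A map whose kernel and cokernel have finite exponent induces an isomorphism on $V_\ell$. A homomorphism $\QQ_\ell/\ZZ_\ell\to M$ has the same image as its non-zero multiples, so $V_\ell$ commutes with arbitrary intersections of subgroups of $M$.

We assume throughout that $A\neq 0$. Its dual is denoted by $B$, so that $A=\Pic^0_{B}$, and $\iota$ is multiplication by $-1$ on $B$. A superscript $-$ indicates the $(-1)$-eigenspace of $\iota$.

\section{Selmer groups}\label{selmer_sec}

Let $F$ be a finitely generated field of transcendence degree $n$ over $\FF_p$. A \emph{place} of $F$ is a discrete valuation $v$ whose residue field has transcendence degree $n-1$. Its valuation ring $\OO_v$ is the local ring of a prime divisor on some normal model of $F$, so it is excellent. We write $\OO_v^{\hh}$ and $\OO_v^{\sh}$ for the henselisation and the strict henselisation, and $F_v^{\hh}$ and $F_v^{\sh}$ for their fields of fractions. By Abhyankar's inequality, the restriction of a place to a subfield is either trivial or a place.

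We define
\begin{equation*}
 \Sha(A/K)=\ker\Bigl(H^1(K,A)\to\prod_v H^1(K_v^{\sh},A)\Bigr),
\end{equation*}
where $v$ runs over all places of $K$. The group $\Sel_{\ell^\infty}(A/K)$ is its preimage in $\Hfl^1(K,A[\ell^\infty])$. The Kummer sequence gives~\eqref{sel_eq}, and hence
\begin{equation}\label{rl_eq}
 r_\ell(\tau)=\bigl\langle\tau,V_\ell\Sel_{\ell^\infty}(A/L)\bigr\rangle=r(\tau)+\bigl\langle\tau,V_\ell\Sha(A/L)\bigr\rangle.
\end{equation}
That this number is finite will be part of the proof.

Suppose that $d=1$. A torsor has a point over the completion at $v$ if and only if it has one over $K_v^{\hh}$, by Greenberg's approximation theorem. The kernel of $H^1(K_v^{\hh},A)\to H^1(K_v^{\sh},A)$ is finite, and trivial at places of good reduction, see~\cite[I.3.8]{adt}. So the classical Tate--Shafarevich and Selmer groups have finite index in ours, and they lead to the same numbers $r_\ell(\tau)$.

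\section{Reduction to a projective variety}\label{red_sec}

A class in $\Br(F)$ is \emph{unramified at} a place $v$ if it comes from $\Br(\OO_v)$. By excision, it suffices that its image in $\Br(F_v^{\hh})$ comes from $\Br(\OO_v^{\hh})$. Let $\Brnr(F)$ be the group of classes that are unramified at all places. We use the same words for elements of $V_\ell\Br(F)$.

We need the purity theorem~\cite{ces19}: if $Z$ is a regular integral noetherian scheme, then $\Br(Z)$ is the subgroup of the Brauer group of its function field formed by the classes that extend over all points of codimension $1$. Also, by the valuative criterion, a class is unramified if it is pulled back along a morphism from $\Spec(F)$ to a proper $\FF_p$-scheme. In particular $\Brnr(F)=\Br(X)$ if $F$ has a smooth projective model $X$.

\begin{lem}\label{finite_lem}
 Let $F'/F$ be a finite extension. An element of $V_\ell\Br(F)$ is unramified if and only if its image in $V_\ell\Br(F')$ is unramified.
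\end{lem}
\begin{proof}
 One implication is clear. Conversely, let $\beta\in\Br(F)$ become unramified over $F'$ and let $v$ be a place of $F$. The integral closure $\OO'$ of $\OO_v$ in $F'$ is a Dedekind ring, finite and free over $\OO_v$, and the image of $\beta$ lies in $\Br(\OO')$. Applying the norm shows that $[F':F]\,\beta$ lies in $\Br(\OO_v)$.
\end{proof}

Suppose that a finite group $G_0$ acts faithfully on $F$. De Jong's theorem on Galois alterations (\cite[7.3]{dj96} and~\cite[5.13]{dj97}) gives the following data:
\begin{itemize}
 \item a finite group $\tilde G$ with a surjection $\tilde G\to G_0$, whose kernel we call $H$;
 \item a smooth projective variety $X$ over $\FF_p$ with an action of $\tilde G$;
 \item an equivariant inclusion $F\subset\FF_p(X)$ such that $\FF_p(X)^H/F$ is finite and purely inseparable.
\end{itemize}

\begin{prop}\label{alt_prop}
 For every prime $\ell$, restriction is an isomorphism $V_\ell\Brnr(F)\to\bigl(V_\ell\Br(X)\bigr)^H$.
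\end{prop}
\begin{proof}
 Put $F'=\FF_p(X)$ and $F_1=(F')^H$. Some power of the Frobenius maps $F_1$ into $F$, and the Frobenius acts on Brauer groups as multiplication by $p$. Hence $V_\ell\Br(F)=V_\ell\Br(F_1)$. Corestriction shows that this is equal to $\bigl(V_\ell\Br(F')\bigr)^H$. Now apply Lemma~\ref{finite_lem}.
\end{proof}

\begin{lem}\label{restr_lem}
 Let $Z$ be a smooth projective variety over $K$ and let $Y\subset Z$ be a closed subvariety. If $\beta\in V_\ell\Br(Z)$ is unramified over $K(Z)$, then its restriction to $K(Y)$ is unramified.
\end{lem}
\begin{proof}
 Choose a projective variety $\mathcal{Z}$ over $\FF_p$ which is fibred over a model of $K$ with generic fibre $Z$, and an alteration $X\to\mathcal{Z}$ with $X$ smooth and projective. The scheme $X_K=X\times_{\mathcal{Z}}Z$ is regular and integral, and it surjects onto $Z$. By purity, the pull-back of $\beta$ to $X_K$ extends to $X$.

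 Let $x$ be a closed point in the fibre of $X_K$ over the generic point of $Y$. Its residue field is finite over $K(Y)$. Over this field $\beta$ is unramified, because it is pulled back from $X$. Lemma~\ref{finite_lem} finishes the proof.
\end{proof}

\section{Local computations}\label{local_sec}

Let $K^s$ be a separable closure of $K$. Let $Z/K$ be smooth, projective and geometrically connected, with a rational point $0$. The Hochschild--Serre spectral sequence identifies $H^1(K,\Pic Z_{K^s})$ with the group of classes in $\Br(Z)$ that vanish at $0$ and on $Z_{K^s}$. This gives a map
\begin{equation*}
 b\colon H^1(K,\Pic^0 Z_{K^s})\to\Br(Z),
\end{equation*}
compatible with morphisms of pointed varieties and with extensions of $K$. It is injective when $Z$ is a curve. The purpose of this section is to prove the following.

\begin{thm}\label{shabr_thm}
 For every prime $\ell$, the map $b$ for $Z=B$ induces an isomorphism
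 \begin{equation*}
  V_\ell\Sha(A/K)\cong\bigl(V_\ell\Brnr(K(B))\bigr)^-.
 \end{equation*}
\end{thm}

\subsection{Curves}

\begin{prop}\label{curve_prop}
 Let $Y/K$ be a smooth, projective, geometrically connected curve with a rational point $0$ and Jacobian $J$. Let $v$ be a place of $K$, let $\YY$ be a regular proper flat model of $Y$ over $\OO_v$ and let $\xi\in H^1(K,J)$.
 \begin{enumerate}
  \item If $b(\xi)$ lies in $\Brnr(K(Y))$, then $\xi$ is trivial over $K_v^{\sh}$.
  \item There is an integer $N>0$, independent of $\xi$, with the following property. If $\xi$ is trivial over $K_v^{\sh}$, then the class $N\,b(\xi)$ on $Y\otimes K_v^{\hh}$ extends to $\YY\otimes\OO_v^{\hh}$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Note that $\YY$ exists, by resolution of singularities for excellent schemes of dimension $2$. Write $\YY^{\hh}$ and $\YY^{\sh}$ for its base changes to $\OO_v^{\hh}$ and $\OO_v^{\sh}$.

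 Points of codimension $1$ on $\YY$ define places of $K(Y)$. So in the first case $b(\xi)$ lies in $\Br(\YY)$. We have $\Br(\YY^{\sh})=0$ by Artin's theorem~\cite[3.1 and 5.8]{brauer3}, which includes the $p$-part and allows an imperfect residue field. As $b$ is injective over $K_v^{\sh}$, the first assertion follows.

 For the second, let $P\subset\Pic(\YY^{\sh})$ be the group of line bundles that have degree $0$ on each component of the special fibre. The intersection form on these components is semi-definite, and its kernel is spanned over $\QQ$ by the whole fibre, which is a principal divisor. Therefore the kernel and the cokernel of the restriction map $P\to J(K_v^{\sh})$ are killed by some integer $m>0$. We take $N=m^2$.

 Put $\Gamma=\Gal(K_v^{\sh}/K_v^{\hh})$. Over $K_v^{\hh}$, the class $\xi$ lies in $H^1(\Gamma,J(K_v^{\sh}))$. So $N\xi$ lifts to $H^1(\Gamma,P)$, and hence to $H^1(\Gamma,\Pic\YY^{\sh})$. In the Hochschild--Serre spectral sequence for $\YY^{\sh}\to\YY^{\hh}$, the differential from this group to $H^3(\Gamma,(\OO_v^{\sh})^\times)$ vanishes, because $0$ extends to a section of $\YY$. Thus the lift comes from a class in $\Br(\YY^{\hh})$, which we may normalise to vanish along this section. Its restriction to the generic fibre is $N\,b(\xi)$.
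\end{proof}

\subsection{Abelian varieties}

\begin{lem}\label{minus_lem}
 The map $b$ induces an isomorphism $V_\ell H^1(K,A)\to\bigl(V_\ell\Br(B)\bigr)^-$.
\end{lem}
\begin{proof}
 We show first that $\iota$ acts trivially on $V_\ell\Br(B_{K^s})$. Let $\bar K$ be an algebraic closure. The kernel of $\Br(B_{K^s})\to\Br(B_{\bar K})$ embeds in $\Hfl^1(K^s,\Pic_B)$ by~\cite[5.2.5]{cts}, and this group is zero since the Picard scheme of $B$ is smooth. By the Kummer sequence, $V_\ell\Br(B_{\bar K})$ is a quotient of $\Hfl^2(B_{\bar K},\QQ_\ell(1))$. For $\ell\neq p$ the latter is a twist of $\bigwedge^2H^1$. For $\ell=p$ it embeds in the rational crystalline $H^2$, see~\cite[II.5]{illusie}, which again is $\bigwedge^2H^1$. In both cases $\iota$ acts as the identity.

 As $\iota$ also fixes $\Br(K)$, we obtain
 \begin{equation*}
  \bigl(V_\ell\Br(B)\bigr)^-=\bigl(V_\ell H^1(K,\Pic B_{K^s})\bigr)^-.
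 \end{equation*}
 The map $1-\iota^*$ sends $\Pic B_{K^s}$ into $A(K^s)$, and it is multiplication by $2$ on $A(K^s)$. So $\frac12(1-\iota^*)$ is an inverse of the map in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shabr_thm}]
 Let $\xi\in V_\ell H^1(K,A)$. By the lemma, we must show that $\xi$ lies in $V_\ell\Sha(A/K)$ if and only if $b(\xi)$ is unramified.

 Put $g=\dim B$. Since $K$ is infinite, there is a smooth geometrically connected curve $Y\subset B$ through $0$ which is a complete intersection of ample divisors; if $g=1$ we take $Y=B$. This curve generates $B$. Hence the sum map $s\colon Y^g\to B$ is surjective and generically finite, and the restriction map from $A$ to the Jacobian $J$ of $Y$ has finite kernel. Let $\xi_J\in V_\ell H^1(K,J)$ be the image of $\xi$. Up to isogeny $A$ is a direct factor of $J$, so $\xi$ is trivial over $K_v^{\sh}$ if and only if $\xi_J$ is.

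 If $b(\xi)$ is unramified, then so is its restriction $b(\xi_J)$ to $Y$, by Lemma~\ref{restr_lem}. The first part of Proposition~\ref{curve_prop} shows that $\xi$ lies in $V_\ell\Sha(A/K)$.

 Conversely, let $\xi\in V_\ell\Sha(A/K)$ and write $p_i\colon Y^g\to Y$ for the projections. On $\Pic^0_B$ we have $s^*=\sum_i p_i^*$, and therefore
 \begin{equation*}
  s^*b(\xi)=\sum_{i=1}^g p_i^*\,b(\xi_J).
 \end{equation*}
 By Lemma~\ref{finite_lem} it is enough to see that each term is unramified at each place $w$ of $K(Y^g)$. If $w$ is trivial on $K$, this holds because $Y$ is proper over $K$. Otherwise $w$ lies above a place $v$ of $K$, and $\OO_w^{\hh}$ is an $\OO_v^{\hh}$-algebra. By properness, $p_i$ defines a morphism $\Spec\OO_w^{\hh}\to\YY^{\hh}$. The class $b(\xi_J)$ extends to $V_\ell\Br(\YY^{\hh})$ by the second part of Proposition~\ref{curve_prop}, so $p_i^*\,b(\xi_J)$ is unramified at $w$.
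\end{proof}

We now fix the data of section~\ref{red_sec} for the field $F=L(B)$ and the group $G_0=G\times\langle\iota\rangle$. The resulting variety $X$ has dimension $n=d+g\geqslant 2$ and does not depend on $\ell$. Extend $\tau$ to $G_0$ by letting $\iota$ act as $-1$, and call $\tilde\tau$ its inflation to $\tilde G$. If $\tau$ is orthogonal, then so is $\tilde\tau$. The map $b$ over $L$ commutes with $G$. Thus~\eqref{rl_eq}, Theorem~\ref{shabr_thm} and Proposition~\ref{alt_prop} give, for every prime $\ell$,
\begin{equation}\label{alg_eq}
 r_\ell(\tau)=r(\tau)+\bigl\langle\tilde\tau,V_\ell\Br(X)\bigr\rangle.
\end{equation}

\section{The analytic rank}\label{an_sec}

For a coefficient object $V$ on $U$, we write $H^i(V)$ for the \'etale cohomology of $\bar U$ or the rigid cohomology of $U$ with values in $V$, and $H^i_c(V)$ for the cohomology with compact support. As the ground field is $\FF_p$, the Frobenius $\phi$ acts linearly in both cases. These spaces have finite dimension and satisfy Poincar\'e duality, excision and the trace formula. If $V$ is pure of weight $k$, then $H^i_c(V)$ has weights at most $k+i$. For these facts see~\cite{sga45, weil2} and~\cite{els, ked_fin, ked_weil}.

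\begin{lem}\label{order_lem}
 Let $U$ be smooth of dimension $d\geqslant 1$ and let $V$ be pure of weight $-1$ with $V^\vee(1)\cong V$. Then $H^1(V)^{(1)}$ is unchanged when $U$ is replaced by a dense open subset, and its dimension is $\ord_{s=d-1}L(U,V,s)$.
\end{lem}
\begin{proof}
 The dual of $H^1(V)^{(1)}$ is the generalised eigenspace in $H^{2d-1}_c(V)$ for the eigenvalue $p^{d-1}$, which has weight $2d-2$. If $D\subset U$ is a proper closed subset, then the cohomology with compact support of $V\vert_D$ has weights at most $2d-3$. So the first claim follows by excision.

 The spaces $H^i_c(V)$ with $i\leqslant 2d-2$ also have weights at most $2d-3$, while $H^{2d}_c(V)$ is pure of weight $2d-1$. In the trace formula for $L(U,V,s)$, only $H^{2d-1}_c(V)$ can therefore contribute at $s=d-1$.
\end{proof}

In the rest of this section $\ell\neq p$. For a smooth variety $Z$ over $\FF_p$, we put
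\begin{equation*}
 T(Z)=H^2(\bar Z,\QQ_\ell(1))^{(1)}\big/\,c_1\bigl(\Pic(Z)\otimes\QQ_\ell\bigr).
\end{equation*}

\begin{lem}\label{birat_lem}
 If $Z'\subset Z$ is a dense open subset, then $T(Z)\to T(Z')$ is an isomorphism.
\end{lem}
\begin{proof}
 With $D=Z\setminus Z'$ and coefficients $\QQ_\ell(1)$, we have the exact sequence
 \begin{equation*}
  H^2_{\bar D}(\bar Z)\to H^2(\bar Z)\to H^2(\bar Z')\to H^3_{\bar D}(\bar Z).
 \end{equation*}
 The last term has weights at least $1$. The first is the permutation module on the components of $\bar D$ of codimension $1$, so its generalised eigenspace for $1$ is spanned by divisors defined over $\FF_p$. Finally $\Pic(Z)\to\Pic(Z')$ is onto.
\end{proof}

\begin{prop}\label{an_prop}
 We have $\ran(\tau)=r(\tau)+\langle\tilde\tau,T(X)\rangle$.
\end{prop}
\begin{proof}
 Let $U_L$ be the normalisation of $U$ in $L$ and let $\pi\colon\BB\to U_L$ be the abelian scheme extending $B_L$. The sheaf $R^1\pi_*\QQ_\ell(1)$ is the rational Tate module $V_\ell A$. Since $L(A/U,\tau,s)=L(U,V_\ell A\otimes\tau,s-1)$, Lemma~\ref{order_lem} gives
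 \begin{equation*}
  \ran(\tau)=\bigl\langle\tau,H^1(\bar U_L,V_\ell A)^{(1)}\bigr\rangle.
 \end{equation*}
 The involution $\iota$ acts on $R^j\pi_*\QQ_\ell$ by $(-1)^j$. So the Leray spectral sequence yields
 \begin{equation*}
  H^2(\bar\BB,\QQ_\ell(1))^-=H^1(\bar U_L,V_\ell A)\qquad\text{and}\qquad H^1(\bar\BB,\QQ_\ell(1))^-=H^0(\bar U_L,V_\ell A).
 \end{equation*}
 The second space has weight $-1$, and it follows that $H^2(\BB,\QQ_\ell(1))^-$ injects into the first. Moreover $(\Pic(\BB)\otimes\QQ)^-=A(L)\otimes\QQ$. As $A(L)$ is finitely generated, the Kummer sequence shows that $c_1$ is injective on $A(L)\otimes\QQ_\ell$. We conclude that
 \begin{equation*}
  \ran(\tau)=r(\tau)+\langle\tau,T(\BB)^-\rangle.
 \end{equation*}

 There are dense open subsets $X'\subset X$ and $\BB'\subset\BB$, stable under $\tilde G$, such that $X'\to X'/H$ is \'etale and $X'/H\to\BB'$ is finite, radicial and surjective. For $H^2$ and for $\Pic\otimes\QQ$, the groups of $\BB'$ are the $H$-invariants in those of $X'$. By Lemma~\ref{birat_lem} we get $T(\BB)=T(X)^H$, which proves the proposition.
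\end{proof}

\section{Global duality}\label{duality_sec}

For $\ell\neq p$ put $M_\ell=H^2(\bar X,\QQ_\ell(1))$. Put $M_p=H^2_{\mathrm{crys}}(X/\ZZ_p)\otimes\QQ$, and let $\phi$ act on it as the crystalline Frobenius divided by $p$. In either case $\phi$ commutes with $\tilde G$. We need three properties, which hold for all primes $\ell$.

First, there is an equivariant exact sequence
\begin{equation}\label{kummer_eq}
 0\to\Pic(X)\otimes\QQ_\ell\to M_\ell^\phi\to V_\ell\Br(X)\to 0.
\end{equation}
Indeed, the Kummer sequence gives this with $\Hfl^2(X,\QQ_\ell(1))$ in the middle. That space is $M_\ell^\phi$, because $1$ is not an eigenvalue of $\phi$ in degree $1$. For $\ell=p$ the last step uses the comparison of flat and crystalline cohomology, see~\cite[II.5]{illusie} and~\cite[\S1]{milne86}.

Second, choose an ample class $h$ fixed by $\tilde G$. The symmetric form
\begin{equation*}
 (x,y)=\operatorname{tr}(x\cup y\cup h^{n-2})
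\end{equation*}
on $M_\ell$ is invariant under $\phi$ and $\tilde G$. It is non-degenerate by the hard Lefschetz theorem, which is proved in~\cite[4.1.1]{weil2} for $\ell\neq p$ and in~\cite{km} for $\ell=p$.

Third, for $\gamma\in\tilde G$ and $m\geqslant 0$, the trace of $\gamma\phi^m$ on $M_\ell$ is a rational number independent of $\ell$. This is the theorem of Katz and Messing~\cite{km}. Their argument allows a constant field larger than $\FF_p$: the projector onto $H^2$ is the same rational polynomial in the Frobenius in each theory, so that the trace is an intersection number.

\begin{prop}\label{dual_prop}
 For every prime $\ell$ there is a subspace $W_\ell\subset M_\ell^{(1)}$, stable under $\phi$ and $\tilde G$, on which the form is non-degenerate and such that
 \begin{equation*}
  \ran(\tau)=r(\tau)+\langle\tilde\tau,W_\ell\rangle\qquad\text{and}\qquad r_\ell(\tau)=r(\tau)+\langle\tilde\tau,W_\ell^\phi\rangle.
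 \end{equation*}
\end{prop}
\begin{proof}
 The space $M_\ell^{(1)}$ is non-degenerate, since it is orthogonal to all other generalised eigenspaces. Its subspace $\Pic(X)\otimes\QQ_\ell$ is non-degenerate by the Hodge index theorem. Let $W_\ell$ be the orthogonal complement of the latter in the former. Then $W_\ell^\phi\cong V_\ell\Br(X)$ by~\eqref{kummer_eq}, so the second formula is~\eqref{alg_eq}.

 For $\ell\neq p$ we have $W_\ell\cong T(X)$, and the first formula is Proposition~\ref{an_prop}. By the third property, the projector onto $M_\ell^{(1)}$ is a rational polynomial in $\phi$ that does not depend on $\ell$. So the character of $\tilde G$ on $M_\ell^{(1)}$, and hence on $W_\ell$, is rational and independent of $\ell$. This extends the first formula to $\ell=p$.
\end{proof}

\section{The proof of the parity}\label{parity_sec}

Only a piece of linear algebra remains; compare~\cite{ty}.

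\begin{lem}\label{lin_lem}
 Let $W$ be a finite-dimensional vector space over a field of characteristic $0$ with a non-degenerate symmetric form, and let $\phi$ be a unipotent isometry. Then $W^\phi$ has even codimension.
\end{lem}
\begin{proof}
 The nilpotent operator $\nu=\log\phi$ has kernel $W^\phi$, and its adjoint is $\log\phi^{-1}=-\nu$. Hence $(\nu x,y)$ defines a non-degenerate alternating form on $W/W^\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
 Put $W=(W_\ell\otimes\tilde\tau)^{\tilde G}$, a vector space over $\bar\QQ_\ell$. The product of the symmetric forms on $W_\ell$ and on $\tilde\tau$ stays non-degenerate on $W$, because averaging over $\tilde G$ is a self-adjoint projector. The Frobenius acts on $W$ as a unipotent isometry. By Proposition~\ref{dual_prop},
 \begin{equation}\label{final_eq}
  \ran(\tau)-r(\tau)=\dim W\qquad\text{and}\qquad r_\ell(\tau)-r(\tau)=\dim W^\phi.
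 \end{equation}
 Thus $\ran(\tau)-r_\ell(\tau)$ is the codimension of $W^\phi$, which is even by Lemma~\ref{lin_lem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_cor}]
 By~\eqref{rl_eq} and the theorem, $\langle\tau,V_\ell\Sha(A/L)\rangle$ has the parity of $\ran(\tau)-r(\tau)$. This is the first part. In the second part $W$ has dimension at most $2$. If $W\neq 0$, then $W^\phi\neq 0$, as $\phi$ is unipotent. So the codimension of $W^\phi$ is even and at most $1$.
\end{proof}

\section{On general coefficients}\label{coeff_sec}

Let $V$ be as in Theorem~\ref{coeff_thm}. We define $H^1_f(K,V)=H^1(V)^\phi$. Since $H^0(V)$ has weight $-1$, this is the group of extensions of the trivial object by $V$ on $U$. By Lemma~\ref{order_lem} it does not change when $U$ shrinks.

There is now no finite group at our disposal, and we construct the symmetric form by fibring $U$ in curves. Besides the facts recalled in section~\ref{an_sec}, we use the following.
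\begin{enumerate}
 \item[(a)] A pure coefficient object on a smooth variety is geometrically semisimple, that is, semisimple after forgetting the Frobenius structure. See~\cite[3.4.1]{weil2} and~\cite[\S4.3]{abe_caro}.
 \item[(b)] Let $S$ be smooth, let $f\colon\mathbb{A}^1\times S\to S$ be the projection and let $V$ be a coefficient object on $\mathbb{A}^1\times S$. After shrinking $S$, the $R^if_*V$ and $R^if_!V$ are coefficient objects. They are compatible with passing to fibres, they satisfy Poincar\'e duality, and there is a Leray spectral sequence. See~\cite{sga45}, \cite[\S\S7--8]{ked_fin} and~\cite[\S3]{ked_weil}.
 \item[(c)] If $V$ is pure of weight $k$ on a smooth curve, then the kernel of $H^1_c(V)\to H^1(V)$ has weights at most $k$. See~\cite[1.8.1]{weil2}, \cite[\S10]{crew} and~\cite[\S5]{ked_weil}.
 \item[(d)] Every smooth variety of dimension $d$ over $\FF_p$ has a dense open subset which is finite and \'etale over $\mathbb{A}^d$. See~\cite{ked_cov}.
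\end{enumerate}

\begin{prop}\label{form_prop}
 Let $U$ be smooth of dimension $d\geqslant 0$ and let $V$ be pure of weight $-1$ with a perfect alternating pairing to $\Lambda(1)$. Then $H^1(V)^{(1)}$ has a non-degenerate symmetric form invariant under $\phi$.
\end{prop}
\begin{proof}
 We use induction on $d$; for $d=0$ the space is zero. Let $d\geqslant 1$. By Lemma~\ref{order_lem} we may shrink $U$. Direct image along a finite \'etale map preserves cohomology and purity, and it preserves the pairing by means of the trace. So, by~(d), we may assume that $U=\mathbb{A}^1\times S$ with $S$ open in $\mathbb{A}^{d-1}$, and that the conclusions of~(b) hold.

 Put $V_0=f_*V$. By~(a), the subobject $f^*V_0$ of $V$ has geometrically a complement $V_1$, and $f_*V_1=0$. There are then no non-zero geometric morphisms from $f^*V_0^\vee$ to $V_1$. By semisimplicity there are none in the opposite direction either. Hence $V_1$ is the orthogonal complement of $f^*V_0$. Consequently the decomposition $V=f^*V_0\oplus V_1$ respects the Frobenius structure, and the pairing is perfect on both summands. We treat them in turn.

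 We have $H^1(f^*V_0)=H^1(V_0)$, and the induction hypothesis applies to $V_0$ on $S$.

 For the other summand, the Leray spectral sequence gives $H^1(V_1)=H^0(R^1f_*V_1)$. Let $P$ be the image of the map $R^1f_!V_1\to R^1f_*V_1$. The source has weights at most $0$ and the target is its dual. So $P$ is pure of weight $0$, and the cup product induces a perfect pairing $P\otimes P\to\Lambda$. This pairing is symmetric, as it comes from an alternating pairing in odd degree. The quotient of $R^1f_*V_1$ by $P$ is dual to the kernel of the same map, so it has weights at least $1$ by~(c). It follows that
 \begin{equation*}
  H^1(V_1)^{(1)}=H^0(P)^{(1)}.
 \end{equation*}
 By~(a), the object $P$ is geometrically semisimple, and $H^0(P)$ is its trivial isotypic component. The pairing is therefore non-degenerate on $H^0(P)$, and hence on $H^0(P)^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coeff_thm}]
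 By Proposition~\ref{form_prop}, we may apply Lemma~\ref{lin_lem} to $W=H^1(V)^{(1)}$. Its dimension is the order of vanishing, by Lemma~\ref{order_lem}, and $W^\phi=H^1_f(K,V)$.
\end{proof}

\section{Limits of the method}\label{limits_sec}

The statement one would most like to have is the full parity conjecture. By~\eqref{final_eq} it says that the space $W$ has even dimension, while Tate's conjecture says that $W=0$. Our argument compares $W$ with $W^\phi$ and produces no rational points, so it cannot exclude $\dim W=1$. Already for $d=1$, $\tau=1$ and analytic rank $1$, a point of infinite order has to be constructed. For elliptic curves this is done with Heegner points, see~\cite{ulmer, qiu}. We know of no substitute for a general abelian variety.

The equality $r_\ell(\tau)=\ran(\tau)$ would follow if $\phi$ were semisimple on $W$. Duality alone cannot give more than we have proved, since an orthogonal space of dimension $3$ has unipotent isometries with a single Jordan block.

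The same difficulty arises for symplectic twists, where we have only the following.

\begin{prop}
 Let $\tau$ be irreducible and symplectic. Then $r(\tau)$ and $\ran(\tau)$ are even. If the Schur index of $\tau$ over $\QQ_\ell$ is even, then $r_\ell(\tau)$ is even too, and the $\ell$-parity conjecture holds for $A$ and $\tau$.
\end{prop}
\begin{proof}
 An irreducible symplectic representation has even multiplicity in any orthogonal representation. This applies to $A(L)\otimes\bar\QQ$ and to $W_\ell$, so the first claim follows from Proposition~\ref{dual_prop}. The multiplicity of $\tau$ in a representation defined over $\QQ_\ell$ is divisible by its Schur index, which gives the second.
\end{proof}

For such $\tau$ the form on $W$ is alternating, and a single Jordan block of size $2$ preserves an alternating form. At the remaining primes the $\ell$-parity conjecture therefore needs some information on the semisimplicity of $\phi$, which we were not able to supply.

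\end{document}
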